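# A short proof of the maximum diversity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leinster proved that, for a symmetric similarity matrix $Z$, a single probability distribution maximizes the diversities of all orders $q\in[0,\infty]$. The common maximum is the largest magnitude of a principal submatrix that admits a non-negative weighting. We give a half-page proof of the full theorem, including the description of all maximizing distributions. We maximize one quadratic polynomial and bound every diversity by a value of that polynomial, using the substitution $x_i=p_i/(Zp)_i$ and the inequality $2ab\le a^2+b^2$. The same argument proves the Leinster–Roff extension to compact spaces.

## 1. The theorem

Throughout, $n\ge1$ and $Z$ is a symmetric real $n\times n$ matrix with $Z_{ij}\ge0$ and $Z_{ii}>0$. This includes the similarity matrices of [L09], for which also $Z_{ij}\le 1$ and $Z_{ii}=1$. We do not assume that $Z$ is invertible or positive semidefinite.

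**Diversity.** A *distribution* is a vector $p\in[0,\infty)^n$ with $\sum_i p_i=1$. For $i$ in its support $\operatorname{supp}p=\{i:p_i>0\}$ we have $(Zp)_i\ge Z_{ii}p_i>0$, so we may put
$$u_i=\frac1{(Zp)_i}.$$
The *diversity of order* $q\in[0,\infty]$ is the $p$-weighted power mean of order $1-q$ of these numbers:
$$
D_q(p)=\Big(\sum_i p_iu_i^{1-q}\Big)^{1/(1-q)}\quad(q\ne1,\infty),\qquad
D_1(p)=\prod_i u_i^{p_i},\qquad D_\infty(p)=\min_i u_i,
$$
where $i$ ranges over $\operatorname{supp}p$. A distribution is *maximizing* if it maximizes $D_q$ for every $q\in[0,\infty]$.

**Magnitude.** Let $B\subseteq\{1,\dots,n\}$ be nonempty. A *weighting on* $B$ is a vector $w\in\mathbb R^n$ that vanishes outside $B$ and satisfies $(Zw)_i=1$ for all $i\in B$. Its sum $|Z_B|=\sum_i w_i$ is the *magnitude* of the submatrix $Z_B$. This does not depend on the weighting, since two weightings $v,w$ on $B$ satisfy $\sum_i v_i=v^{\mathsf T}Zw=\sum_i w_i$.

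If $w$ is a non-negative weighting on $B$, then $|Z_B|>0$ and $\widetilde w=w/|Z_B|$ is a distribution. Every singleton admits a non-negative weighting, so we may define
$$M=\max\{\,|Z_B| : B\text{ admits a non-negative weighting}\,\}.$$

**Theorem 1** (Leinster [L09, Theorem 3.1 and Corollary 4.1]; in this generality, Leinster and Meckes [LM]).

1. For every $q\in[0,\infty]$, we have $\max_p D_q(p)=M$.
2. The maximizing distributions are precisely the distributions $\widetilde w$, where $w$ is a non-negative weighting on a set $B$ with $|Z_B|=M$. In particular, a maximizing distribution exists.
3. A distribution that maximizes $D_q$ for one $q\in(0,\infty]$ is maximizing.

For finite $q$, the entropy $H_q=(D_q^{1-q}-1)/(1-q)$, with $H_1=\log D_1$, is a strictly increasing function of $D_q$. So Theorem 1 also gives the maximum entropy theorem [L09, Theorem 3.2].

## 2. Previous proofs and what is new

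The original proof [L09] maximizes $D_0$, which is in general discontinuous. It uses induction on $n$, a decomposition of $Z$ into blocks, a classification of critical points, and a case analysis of maximizing sequences.

The simplest earlier proof that I know is that of Leinster and Meckes [LM, Sections 4–7]. In addition to the power mean inequality, it has three stages.

1. For $0<q<1$, the function $D_q$ is continuous up to the boundary of the simplex, so it has a maximizer. The continuity is quoted from the appendix of [LC].
2. They choose the indices in the support of that maximizer at which $Zp$ is least and greatest, and differentiate $D_q^{1-q}$ along a transfer of mass between them. An estimate of this derivative shows that $Zp$ is constant on the support.
3. They take a convergent sequence of such maximizers as $q\to0$. They check that the limit still has $Zp$ constant on its support, and use continuity in $q$ to show that it maximizes $D_0$.

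The book [L21, Theorem 6.3.2] refers to [LM] for the proof. Leinster and Roff [LR] extend the theorem to compact spaces by broadly the same strategy. The recent papers [ALMM] and [B] quote the general theorem, and [B] reproves the existence of a maximizer for $q=2$.

**What is new** here is the proof. Its central observation is that $D_0(p)$ is bounded above by the value of a fixed quadratic polynomial at the explicit point $x_i=p_i/(Zp)_i$. This inequality, together with the first-order condition for the quadratic, replaces all three stages above. We never differentiate a diversity or use its continuity in $p$ or $q$. There is no induction and no sequence of maximizers. Apart from elementary facts about maxima, the only result quoted is Jensen's inequality.

The ingredients are classical, and are credited in Section 4. To my knowledge they have not previously been combined to prove Theorem 1.

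## 3. Proof of Theorem 1

For $x\in[0,\infty)^n$, put
$$F(x)=2\sum_i x_i-x^{\mathsf T}Zx.$$

**Step 1: $F\le M$.** Since $F(x)\le\sum_i(2x_i-Z_{ii}x_i^2)\to-\infty$ as $\|x\|\to\infty$, the polynomial $F$ attains its maximum on $[0,\infty)^n$ at some point $w$. The set $B=\operatorname{supp}w$ is nonempty, because $F(e_1/Z_{11})=1/Z_{11}>F(0)$. For $i\in B$,
$$0=\frac{\partial F}{\partial x_i}(w)=2-2(Zw)_i.$$
So $w$ is a non-negative weighting on $B$. Hence $w^{\mathsf T}Zw=\sum_i w_i$, and $F(w)=|Z_B|\le M$.

**Step 2: $D_0\le M$.** Let $p$ be a distribution. Put $x_i=p_iu_i$ for $i\in\operatorname{supp}p$, and $x_i=0$ otherwise, so that $D_0(p)=\sum_i x_i$. Summing over $\operatorname{supp}p$, and using that $Z$ is non-negative and symmetric, we get
$$
x^{\mathsf T}Zx=\sum_{i,j}Z_{ij}p_ip_j\,u_iu_j
\le\sum_{i,j}Z_{ij}p_ip_j\,\frac{u_i^2+u_j^2}{2}
=\sum_i p_iu_i^2\,(Zp)_i=\sum_i x_i. \tag{1}
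$$
Therefore
$$D_0(p)=\sum_i x_i\le F(x)\le M. \tag{2}$$

**Step 3: all orders.** For $q\in(0,\infty]$ we have the power mean inequality
$$D_q(p)\le D_0(p),\quad\text{with equality only if $u$ is constant on }\operatorname{supp}p. \tag{3}$$
For finite $q$, this is Jensen's inequality for the increasing, strictly concave function $t^{1-q}/(1-q)$, or $\log t$ when $q=1$. For $q=\infty$, it compares a minimum with a mean. By (2) and (3), $D_q\le M$ for all $q\in[0,\infty]$.

Let $w$ be a non-negative weighting on a set $B$ with $|Z_B|=M$; one exists by the definition of $M$. For $p=\widetilde w$, every $u_i$ equals $M$, so $D_q(\widetilde w)=M$ for all $q$. This proves part 1 and shows that $\widetilde w$ is maximizing.

Conversely, suppose that $D_q(p)=M$ for some $q>0$. By (2), equality holds in (3), so $u_i=M$ on $B=\operatorname{supp}p$. Thus $w=Mp$ is a non-negative weighting on $B$, with $|Z_B|=M$ and $p=\widetilde w$. This proves parts 2 and 3. $\qquad\blacksquare$

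## 4. Sources of the ingredients

Step 1 is the finite form of Gauss's variational principle for equilibrium measures. Maximizing $F$ along each ray shows that it amounts to minimizing $p^{\mathsf T}Zp=1/D_2(p)$ over distributions. This is the familiar case $q=2$ of the problem; see [B, Section 2], and Motzkin and Straus [MS] for graphs. On its own it controls only the orders $q\ge2$. Step 2 carries the bound down to $q=0$.

Inequality (1) is an instance of the Schur test. For $p$ of full support, the same computation shows that $\operatorname{diag}\big((Zp)_i/p_i\big)-Z$ is positive semidefinite. Lee and Seung [LS] used this fact to analyse multiplicative updates in non-negative matrix factorization, and $p\mapsto(p_i/(Zp)_i)_i$ is the update of their type for the objective $F$. The map suits our problem because it sends each normalized weighting $\widetilde w$ back to $w$, and the coordinates of the image of any $p$ sum to $D_0(p)$.

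When $Z-I$ is the adjacency matrix of a graph and $p$ is uniform, we get $x_i=1/(1+\deg i)$. Step 2 then deduces the Caro–Wei bound on the independence number from the Motzkin–Straus theorem. I claim no novelty for that special case.

## 5. Two further uses of the argument

Nothing in this section is needed for Theorem 1.

### 5.1 The maximizers of order zero

Part 3 of Theorem 1 fails for $q=0$: when $Z=I$, every distribution of full support maximizes $D_0$. The equality case of (1) describes this failure exactly. The condition on neighbouring indices below also appears in Leinster's description of the interior critical points of $D_0$ [L09, Section 3].

**Proposition 2.** A distribution $p$ with support $B$ maximizes $D_0$ if and only if $p_i=c_iw_i$ for all $i\in B$, where

- $w$ is a non-negative weighting on $B$ with $|Z_B|=M$, and
- the numbers $c_i>0$ satisfy $c_i=c_j$ whenever $i,j\in B$ and $Z_{ij}>0$.

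In particular, if all entries of $Z$ are positive, then every maximizer of $D_0$ is maximizing.

*Proof.* Suppose that $D_0(p)=M$. Then equality holds throughout (2), and hence in (1). So $x$ maximizes $F$, and the argument of Step 1 shows that $x$ is a weighting on $B$, with sum $M$. Equality in (1) gives $u_i=u_j$ whenever $i,j\in B$ and $Z_{ij}>0$. Take $w=x$ and $c_i=1/u_i$.

Conversely, if $p$ has the stated form, then $(Zp)_i=c_i(Zw)_i=c_i$ for $i\in B$. Hence $D_0(p)=\sum_i w_i=M$.

If all entries of $Z$ are positive, then $c$ is constant, so $p=\widetilde w$. $\qquad\blacksquare$

### 5.2 Compact spaces

Let $X$ be a nonempty compact Hausdorff space. Let $K:X\times X\to[0,\infty)$ be continuous and symmetric, with $K(x,x)>0$ for all $x$. A *measure* means a finite positive Radon measure, and $P(X)$ is the set of probability measures. Write
$$K\nu(x)=\int K(x,y)\,d\nu(y),\qquad E(\nu)=\int K\nu\,d\nu.$$

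For $\mu\in P(X)$, the function $K\mu$ is continuous. It is positive at each $x\in\operatorname{supp}\mu$, because $K(x,\cdot)$ is positive on a neighbourhood of $x$. So $u=1/K\mu$ is continuous and positive on the compact set $\operatorname{supp}\mu$. Define $D_q(\mu)$ to be the power mean of $u$ of order $1-q$ with respect to $\mu$. Call a nonzero measure $w$ a *weighting on its support* if $Kw=1$ on $\operatorname{supp}w$.

**Theorem 3** (Leinster and Roff [LR, Section 7]). Among the measures that are weightings on their supports, there is one of greatest mass $M$. For every $q\in[0,\infty]$, we have $\max_{\mu\in P(X)}D_q(\mu)=M$. The maximum is attained at $w/M$ for every such weighting $w$ of mass $M$. For $q>0$ there are no other maximizers.

*Proof.* The space $P(X)$ is weak\* compact. The function $E$ is continuous on it, since by the Stone–Weierstrass theorem $K$ is a uniform limit of finite sums of products $g(x)h(y)$ of continuous functions. Also $E>0$ on $P(X)$. Let $m$ minimize $E$ on $P(X)$, and define $M=1/E(m)$.

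Put $F(\nu)=2\nu(X)-E(\nu)$. For $t\ge0$ and $\mu\in P(X)$,
$$F(t\mu)\le 2t-t^2/M\le M,$$
with equality at $w=Mm$. So $w$ maximizes $F$ over all measures. Let $f=1-Kw$. For small $|t|$, $(1+tf)w$ is a measure, and
$$F\big((1+tf)w\big)=F(w)+2t\int f^2\,dw+O(t^2).$$
Hence $\int f^2\,dw=0$. Since $f$ is continuous, $w$ is a weighting on its support, of mass $M$.

Given $\mu\in P(X)$, let $\nu=u\mu$. As in (1),
$$E(\nu)\le\iint K(x,y)\,\frac{u(x)^2+u(y)^2}{2}\,d\mu(x)\,d\mu(y)=\int u^2\,K\mu\,d\mu=\nu(X).$$
Together with the integral form of (3), this gives
$$D_q(\mu)\le D_0(\mu)=\nu(X)\le F(\nu)\le M.$$

If $v$ is any weighting on its support, then $D_q(v/v(X))=v(X)$ for every $q$. So $v(X)\le M$, and the weightings of mass $M$ give maximizers of every order.

Finally, suppose that $D_q(\mu)=M$ for some $q>0$. The equality case of (3) gives $u=M$ almost everywhere, and hence on $\operatorname{supp}\mu$ by continuity. So $M\mu$ is a weighting on its support, of mass $M$. $\qquad\blacksquare$
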